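\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tp}{top}
\newcommand{\UT}{\boldsymbol{U}_{\!T}}
\newcommand{\dn}{{\downarrow}}
\newtheorem{thmb}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{fact}{Fact}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\begin{document}

\title{Distance sets of universal and of separable universal metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A metric space $M$ with set of distances $R$ is \emph{universal} if all isometries between its finite subspaces extend to isometries of $M$ onto itself and if it contains a copy of every finite metric space with distances in $R$. Sauer determined the distance sets of the universal spaces which are both separable and complete. We remove either hypothesis, and both.

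For an arbitrary set $R$ of non-negative reals containing $0$ we prove: (1) $R$ is the distance set of a universal space if and only if it satisfies the 4-values condition. (2) The space can then be chosen separable if and only if $R$ is countable or has $0$ as a limit. (3) It can be chosen complete if and only if $R$ is closed or does not have $0$ as a limit. Nothing is assumed about the cardinality or the definability of $R$.
\end{abstract}

\section{Introduction}

Urysohn's space \cite{Ur} is homogeneous, separable and complete, and it embeds every finite metric space. Sauer \cite{Sa} asked which sets of reals are the distance sets of spaces having some or all of the corresponding properties. We answer this for the homogeneous spaces which embed all finite spaces with the given distances.

Throughout, $0\in R\subseteq[0,\infty)$. We write $\dist(M)$ for the set of distances of a metric space $M$, and call $M$ an \emph{$R$-space} if $\dist(M)\subseteq R$. The terminology is that of \cite{Sa}.

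\begin{defin}
A metric space $M$ is \emph{homogeneous} if each isometry between two of its finite subspaces extends to an isometry of $M$ onto $M$. It is \emph{universal} if in addition it embeds every finite $\dist(M)$-space.
\end{defin}

\begin{defin}
The set $R$ satisfies the \emph{4-values condition} if any two three-point $R$-spaces with a common two-point subspace extend to an $R$-space on their union.
\end{defin}

This condition is due to Delhomm\'e, Laflamme, Pouzet and Sauer \cite{DLPS}. They proved that for countable $R$ it is equivalent to the existence of a countable universal space with distance set $R$. Conant \cite{Co} extended this to countable sets of generalized distances. The main theorem of \cite{Sa} concerns \emph{Urysohn spaces}, that is, universal spaces which are separable and complete. Their distance sets are the sets with the 4-values condition which either are closed and have $0$ as a limit, or are countable and do not have $0$ as a limit. Camerlo, Marcone and Motto Ros \cite{CMM} found further equivalent conditions, again for complete separable spaces.

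These existence theorems leave out the sets which are neither countable nor closed. We will prove:

\begin{thmb}\label{A} (See Theorem \ref{thm:general}.)
There is a universal metric space with distance set $R$ if and only if $R$ satisfies the 4-values condition.
\end{thmb}

\begin{thmb}\label{B} (See Theorem \ref{thm:separable}.)
There is a separable universal metric space with distance set $R$ if and only if $R$ satisfies the 4-values condition and is countable or has $0$ as a limit.
\end{thmb}

So for separable spaces the word ``closed'' disappears from Sauer's theorem, and no weaker regularity property takes its place. By contrast, the distance set of a complete separable space is always analytic; see Clemens \cite{Cl}. Two short arguments show which requirements do force $R$ to be closed.

\begin{thmb}\label{C} (See Theorem \ref{thm:complete}.)
There is a complete universal metric space with distance set $R$ if and only if $R$ satisfies the 4-values condition and is closed or does not have $0$ as a limit.
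\end{thmb}

\begin{thmb}\label{D} (See Theorem \ref{thm:sharp}.)
If $R$ has $0$ as a limit and is not closed, then no separable $R$-space embeds all separable $R$-spaces.
\end{thmb}

A universal space embeds all countable spaces with its distances. By Theorem \ref{D}, ``countable'' cannot be improved to ``separable'' for the spaces of Theorem \ref{B}. We do not determine when a homogeneous $R$-space which is neither separable nor complete can embed all separable $R$-spaces, and we make no claim of uniqueness.

The difficulty in Theorems \ref{A} and \ref{B} is that $R\cap[0,a+b]$ need not have a largest element. The usual shortest path amalgam, see \cite{HN}, then has distances outside $R$. Section \ref{sec:sel} provides a substitute: a rule which chooses a number for each interval of possible distances and respects all triangle inequalities at once. Such rules are analogous to the set functions used for arc consistency in constraint satisfaction \cite{DP}. In Section \ref{sec:univ} they give Theorem \ref{A} and one case of Theorem \ref{B}. In the other case $R$ is dense in an interval $[0,c]$, and Section \ref{sec:sep} uses convexity instead.

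\section{Notation and the 4-values condition}

We use the following results of \cite{DLPS} and \cite[Sections 2 and 3]{Sa}.

\begin{fact}\label{fact}
The distance set of a universal space $M$ satisfies the 4-values condition. If $Y$ is a countable $\dist(M)$-space, then every embedding of a finite subspace of $Y$ into $M$ extends to $Y$.

If $R$ satisfies the 4-values condition, then every countable subset of $R$ lies in a countable set $T\subseteq R$ which is the distance set of a countable universal space $\UT$.
\end{fact}

From now until Theorem \ref{thm:dense}, $R\neq\{0\}$ satisfies the 4-values condition. For nonempty initial segments $I,I'$ of $R$ put
\[
I\oplus I'=\{r\in R\mid r\le a+b\text{ for some }a\in I,\ b\in I'\}.
\]
In such sums, and in inclusions between them, a number $a\in R$ stands for $R\cap[0,a]$. For closed $R$ this operation on numbers appears in \cite{Sa2}. For other extensions of $R$ to an ordered magma or monoid see \cite{Co,HKNS}.

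\begin{lem}
The operation $\oplus$ is monotone, commutative and associative, with neutral element $\{0\}$.
\end{lem}
\begin{proof}
Only associativity needs proof. Let $r\le x+c$ and $x\le a+b$, with all five numbers in $R$. We need $y\in R$ with $y\le b+c$ and $r\le a+y$. If $a=0$ take $y=r$. If $r\le a+\max\{b,c\}$ take $y=\max\{b,c\}$. Otherwise $x>a$, and after replacing $x$ by $\max\{x,b\}$ we have triangles with sides $x,a,b$ and $x,r,c$. Amalgamate them along the side $x$, with $a$ adjacent to $r$, and let $y$ be the new distance.
\end{proof}

An \emph{idempotent} is an initial segment $E\supsetneq\{0\}$ with $E\oplus E=E$. Write $a\equiv_E b$ if $|a-b|\le e$ for some $e\in E$. This is the same as $a\oplus E=b\oplus E$, so it is an equivalence relation on $R$. Its classes are convex in $R$, the class of $0$ is $E$, and $a\oplus E$ is the union of the class of $a$ and all lower classes. Different classes are at least $\sup E$ apart, so a bounded set meets only finitely many.

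For $0<\delta\in R$ the union $E(\delta)$ of the sets $\delta\oplus\dots\oplus\delta$ is the least idempotent containing $\delta$. Two numbers are equivalent modulo $E(\delta)$ exactly when a finite monotone chain in $R$ with steps at most $\delta$ joins them.

\begin{lem}\label{lem:cases}
If $0$ is a limit of $R$, then one of the following holds.
\begin{enumerate}
\item[(A)] There are idempotents $E_0\supsetneq E_1\supsetneq\cdots$ with $\sup E_j\to0$.
\item[(B)] There is an idempotent $E$ such that the closure of each class of $\equiv_E$ is a real interval, possibly a point.
\end{enumerate}
\end{lem}
\begin{proof}
Let $c=\inf_\delta\sup E(\delta)$. If $c=0$ we have (A). Otherwise $\delta'\in E(\delta)$ for all $\delta,\delta'\in R\cap(0,c)$, so these numbers all generate the same idempotent $E$. Any two points of a class are then joined by chains with arbitrarily small steps.
\end{proof}

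An \emph{interval of $R$} is a nonempty bounded convex subset of $R$. Let $J^\dn$ denote the initial segment of $R$ generated by a set $J$. For an interval $J$ let $\tp_E J$ be the intersection of $J$ with the highest class of $\equiv_E$ which meets it.

\begin{defin}\label{def:cover}
The intervals $J_1,\dots,J_k$ \emph{cover} the interval $J$ if
\begin{enumerate}
\item[(i)] $J\subseteq J_1^\dn\oplus\dots\oplus J_k^\dn$, and
\item[(ii)] for each $i$ and each $a\in J_i$ the set $a\oplus\bigoplus_{l\ne i}J_l^\dn$ meets $J$.
\end{enumerate}
\end{defin}

Every interval covers itself. By associativity, a cover remains a cover when one of its members is replaced by intervals covering that member.

\begin{lem}\label{lem:top}
If $J_1,J_2$ cover $J$, then $\tp_EJ_1,\tp_EJ_2$ cover $\tp_EJ$.
\end{lem}
\begin{proof}
The generated initial segments do not change, so (i) holds. Let $a\in\tp_EJ_1$ and $r\in\tp_EJ$. Since $r\in a\oplus J_2^\dn\oplus E$, the set $a\oplus J_2^\dn$ contains some $r'\le r$ with $r'\equiv_E r$. It also contains some $r''\in J$. Then $\max\{r',r''\}\in\tp_EJ$.
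\end{proof}

\section{Selection of distances}\label{sec:sel}

Fix $0<\delta\le D$ in $R$ and let $S=R\cap[\delta,D]$.

\begin{defin}
A \emph{selector} assigns to each interval $J\subseteq S$ a number $\Phi(J)\in S$, so that $\Phi(\{a\})=a$ and so that $\Phi(J)\le\Phi(J_1)+\Phi(J_2)$ whenever $J_1,J_2$ cover $J$.
\end{defin}

\begin{thm}\label{thm:selector}
There is a selector.
\end{thm}
\begin{proof}
All intervals in this proof are contained in $S$. We define terms and lists by simultaneous recursion.
\begin{itemize}
\item The interval $J$ is a \emph{term for $J$}, called a leaf. Its value is $J^\dn$ and its weight is $0$.
\item A \emph{list for $J$} is a finite sequence of terms for intervals which cover $J$. Its \emph{sum} is the $\oplus$-sum of their values, and its weight is the sum of their weights.
\item A list for $J$ with sum $I$, together with a number $a\in I$, is a \emph{proper term for $J$}. Its value is $a$, its \emph{deficit} is $\sup I-a$, and its weight is one more than that of the list.
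\end{itemize}
Leaves have \emph{reserve $m$} for every $m$, and a list has reserve $m$ if all its members do. A proper term as above has reserve $m$ if its list does, and if either its deficit is $0$ or there are $a_0<\dots<a_m=a$ in $R$ with
\[
a_0\ge\text{some element of }J,\qquad a_i-a_{i-1}\ge\sup I-a_i\quad(1\le i\le m).
\]
Reserve $m$ implies all smaller reserves.

We use two operations on a list. To \emph{expand} a proper member is to replace it by the members of its own list. This keeps the reserve and reduces the weight by one. To \emph{lower} a member with positive deficit and reserve $m\ge1$ is to replace its value $a_m$ by $a_{m-1}$. This leaves reserve $m-1$ and reduces the value by at least the deficit.

\medskip\noindent
CLAIM 1: The sum of a list for $J$ with weight at most $n$ and reserve $n$ meets $J$.

We use induction on $n$. If all members are leaves, apply (i) of Definition \ref{def:cover}. If some member has deficit $0$, expand it; the sum does not change. If there is exactly one proper member and its deficit is positive, apply (ii). In the remaining case two members have values $a,a'$ and deficits $\epsilon\ge\epsilon'>0$. Lower the first and expand the second. Their joint contribution is now bounded by $(a-\epsilon)+(a'+\epsilon')$, so it is contained in $a\oplus a'$. The sum has therefore not grown, and the induction hypothesis applies.

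\medskip
Fix an integer $N$, to be specified below. For $1\le n\le N$ let $A_n(J)$ be the set of values of the proper terms for $J$ with weight at most $n$ and reserve $2N-n$. These sets increase with $n$. By Claim 1, each of their elements is at least as large as some element of $J$.

\medskip\noindent
CLAIM 2: If a list for $J$ has weight less than $n$ and reserve $2N-n$, then its sum $I$ meets $A_n(J)$.

If $I$ has a maximum, take it. Otherwise choose $a_0\in I\cap J$ by Claim 1, and then $a_i\in I$ with $a_i\ge(a_{i-1}+\sup I)/2$. The number $a_{2N-n}$ is as required. In particular $J^\dn$ meets $A_1(J)$.

\medskip\noindent
CLAIM 3: For $n<N$ the set $A_{n+1}(J)$ contains a lower bound of $A_n(J)$.

We may assume that $b=\inf A_n(J)$ is not attained. Consider lists for $J$ with reserve $2N-n$. Let $w$ be least such that, for every $\eta>0$, one of them has weight at most $w$ and sum contained in $[0,b+\eta)$. Lists with one member show that $w\le n$. If $w=0$ then $J\subseteq[0,b]$, and any element of $J^\dn\cap A_1(J)$ will do.

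Let $w>0$. Choose $\eta>0$ so that none of these lists with weight less than $w$ has its sum in $[0,b+2\eta)$. Choose $r\in A_n(J)\cap(b,b+\eta)$, and then a list of weight $w$ with sum in $[0,r)$. Take a proper member, with value $a$ and deficit $\epsilon$, and let $I'$ be the sum of the other members. Since $r\notin a\oplus I'$, we have $a+\sup I'\le r$. Expanding the member gives a sum in $[0,r+\epsilon]$, so $\epsilon>\eta$. Lowering it instead gives a sum in $[0,r-\epsilon]\subseteq[0,b]$, with reserve $2N-n-1$. Claim 2 for $n+1$ finishes the proof of Claim 3.

\medskip
Let $E=E(\delta)$. For each class $C$ of $\equiv_E$ meeting $S$ choose a finite nondecreasing sequence with steps at most $\delta$ which starts at $\inf(C\cap S)$, continues in $C\cap S$, and ends within $\delta$ of $\sup(C\cap S)$. Concatenate these sequences in the order of the classes to get $c_1\le\dots\le c_m$. Thus each index belongs to one class.

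Put $n_1=2$, $n_{i+1}=2n_i+2$ and $N=n_m$. By Claim 3 choose $\varphi_i(J)\in A_{n_i}(J)$ which is a lower bound of $A_{n_i-1}(J)$. It lies between two elements of $J$, hence in $J$. If $J_1,J_2$ cover $J$, Claim 2 gives
\begin{equation}\label{eq:phi}
\varphi_i(J)\le\varphi_k(J_1)+\varphi_l(J_2)\qquad(k,l<i).
\end{equation}
Define
\[
\Phi(J)=\min_i\max\{c_i,\varphi_i(\tp_EJ)\},
\]
where $i$ runs over the indices of the class $C$ containing $\tp_EJ$. At the first such index the maximum is $\varphi_i(\tp_EJ)$. Hence $\Phi(J)\in C\cap S$ and $\Phi(\{a\})=a$.

Let $J_1,J_2$ cover $J$, with their minima attained at $k$ and $l$, say $k\ge l$. If $C$ has no index above $k$, then $\Phi(J)\le c_k+\delta\le\Phi(J_1)+\Phi(J_2)$. Otherwise let $i$ be its least index above $k$. Either $i$ is the first index of $C$ or $c_i\le c_k+\delta$. So $\Phi(J)\le\max\{c_k+\delta,\varphi_i(\tp_EJ)\}$, and this is at most $\Phi(J_1)+\Phi(J_2)$ by Lemma \ref{lem:top} and (\ref{eq:phi}).
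\end{proof}

In case (A) we need a selector with a continuity property. Write $\equiv_j$ and $\tp_j$ for $\equiv_{E_j}$ and $\tp_{E_j}$.

\begin{lem}\label{lem:continuous}
Assume (A), with $E_0\subseteq[0,\delta)$. There is a selector such that $\Phi(J)\equiv_j\Phi(J')$ whenever $J$ and $J'$ meet the same classes of $\equiv_j$.
\end{lem}
\begin{proof}
For each $j$ fix a representative in $S$ of every class of $\equiv_j$ meeting $S$. Call $j\ge1$ \emph{active} for $J$ if $\tp_jJ\ne\tp_{j-1}J$. Let $m(J)\ge1$ be the number of classes of $\equiv_0$ which meet $S$ and are not below the class of $\tp_0J$. Let $j(J)$ be the $m(J)$-th active index, or $\infty$ if there are fewer active indices.

If $j=j(J)$ is finite, let $\Phi(J)$ be the representative of the second highest class of $\equiv_j$ meeting $J$. Otherwise the sets $\tp_jJ$ are eventually constant and their diameters tend to $0$. Then $J$ has a maximum, which we take as $\Phi(J)$. In both cases $\Phi(J)\in J^\dn$, and for $i<j(J)$ the number $\Phi(J)$ lies in the $\equiv_i$-class of $\tp_iJ$. In particular
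\begin{equation}\label{eq:near}
J^\dn\subseteq\Phi(J)\oplus E_i\qquad(i<j(J)).
\end{equation}
The classes of $\equiv_j$ meeting $J$ determine $m(J)$ and the active indices up to $j$. This gives the continuity property. Clearly $\Phi(\{a\})=a$.

Let $J_1,J_2$ cover $J$ and put $a_k=\Phi(J_k)$. If $m(J)\ge m(J_k)$ for some $k$, then $\Phi(J)\le a_k+\delta\le a_1+a_2$. So assume $m(J)<m(J_1),m(J_2)$, and let $j=j(J_1)\le j(J_2)$. If $j=\infty$, then $\Phi(J)\in J^\dn\subseteq a_1\oplus a_2$. Let $j$ be finite.

Suppose that $i=j(J)<j$. By (\ref{eq:near}) we have $J\subseteq a_1\oplus a_2\oplus E_i$. So $a_1\oplus a_2$ reaches the $\equiv_i$-class of $\tp_iJ$, and it contains $\Phi(J)$, which lies in a lower class.

Suppose that $j(J)\ge j$. Then $J$ has fewer active indices below $j$ than $J_1$ has. So some $i<j$ is active for $J_1$ and not for $J$. Take $a\in\tp_{i-1}J_1\setminus\tp_iJ_1$, and note that $a\oplus E_i\subseteq a_1$. By Lemma \ref{lem:top}, the set $a\oplus J_2^\dn$ meets $\tp_{i-1}J=\tp_iJ$. Hence
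\[
\Phi(J)\in J^\dn\subseteq a\oplus J_2^\dn\oplus E_i\subseteq a\oplus E_i\oplus a_2\subseteq a_1\oplus a_2.\qedhere
\]
\end{proof}

\section{Existence of universal metric spaces}\label{sec:univ}

We keep $\delta$, $D$ and $S$. A \emph{system of constraints} on a set $W$ prescribes, for each pair of points, a set of permitted distances in $R\cap[0,D]$. A \emph{solution} on $C\subseteq W$ is a pseudometric on $C$ all of whose values are permitted. Suppose that every countable $C$ has a solution. For $u,v\in C$ let $J_C(u,v)$ be the convex hull in $R$ of the values at $(u,v)$ of the solutions on $C$.

\begin{lem}\label{lem:constraints}
Among the intervals $J_C(u,v)$ with $C$ countable there is a least one, $J(u,v)$. Put $\hat J(u,v)=\{\max\{\delta,r\}\mid r\in J(u,v)\}$. Then $\hat J(u,v),\hat J(v,w)$ cover $\hat J(u,w)$.

Let $E$ be an idempotent or $\{0\}$. Then $J(u,u')\subseteq E$ defines an equivalence relation on $W$. For equivalent $u,u'$ the intervals $\hat J(u,v)$ and $\hat J(u',v)$ meet the same classes of $\equiv_E$, where $\equiv_{\{0\}}$ is equality.
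\end{lem}
\begin{proof}
The interval $J_C(u,v)$ decreases as $C$ grows. If there were no least one, taking unions would produce a strictly decreasing sequence of intervals of length $\omega_1$. This is impossible, since the infima and suprema are eventually constant and at most four intervals have given infimum and supremum.

Given three points, one countable $C$ yields the least interval for all three pairs. Each value of a solution on $C$ at one of the pairs belongs to a triple of such values satisfying the triangle inequalities. The map $r\mapsto\max\{\delta,r\}$ preserves these inequalities and the relation $\equiv_E$. The assertions follow for the sets of values, and they pass to convex hulls.
\end{proof}

In case (A), the relation $d(x,y)\in E_j$ is an equivalence relation on any $R$-space. Call its classes \emph{$j$-balls}. An isometric action of a group on an $R$-space is \emph{small} if for every $j$ there are countably many $j$-balls and the group induces countably many permutations of them.

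\begin{lem}\label{lem:step}
Let $G$ act by isometries on a nonempty $R$-space $X$ of diameter at most $D$. There are a group $G'\supseteq G$ acting by isometries on an $R$-space $X'$ of diameter at most $D$, and a $G$-equivariant map $\iota:X\to X'$, such that:
\begin{enumerate}
\item[(1)] $d(\iota x,\iota y)=d(x,y)$ if $d(x,y)\ge\delta$, and $d(\iota x,\iota y)\le\delta$ otherwise;
\item[(2)] for each isometry $p$ between finite subspaces of $X$ there is $g\in G'$ with $g\iota x=\iota px$ for all $x\in\dom p$;
\item[(3)] $X'$ embeds every finite $(S\cup\{0\})$-space.
\end{enumerate}
One can arrange that $\dist(X')\subseteq S\cup\{0\}$. If (A) holds and the given action is small, one can arrange instead that the new action is small.
\end{lem}
\begin{proof}
Let $P$ be the set of isometries between finite subspaces of $X$, and let $G'=G*F(P)$, where $F(P)$ is the free group on $P$. Let $Z$ be the set of pairs $(Y,i)$, where $Y$ is an $R$-space of diameter at most $D$ on a set $\{0,\dots,n\}$ and $i\in Y$. Let $W$ be the disjoint union of $G'\times X$ and $Z$. The group $G'$ acts on $G'\times X$ by left multiplication in the first coordinate, and trivially on $Z$. Impose the following invariant constraints.
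\begin{enumerate}
\item[(a)] Each set $\{h\}\times X$ carries the metric of $X$, and the points $(Y,i)$ with fixed $Y$ carry the metric of $Y$.
\item[(b)] The distance from $(hq,x)$ to $(h,qx)$ is $0$ whenever $q\in G\cup P$ and $qx$ is defined.
\end{enumerate}
For the small version we add a third constraint. Discard finitely many $E_j$ so that $E_0\subseteq[0,\delta)$; this does not affect smallness. Let $G_j$ be the group, and $P_j$ the set of finite partial maps, induced on the $j$-balls by $G$ and $P$. Let $\pi_j$ be the natural homomorphism of $G'$ onto the countable group $G_j*F(P_j)$. It factors through $\pi_{j+1}$.
\begin{enumerate}
\item[(c)] The distance from $(h,x)$ to $(h',x)$ is in $E_j$ if $\pi_jh=\pi_jh'$. The distance from $(Y,i)$ to $(Y',i)$ is in $E_j$ if $Y,Y'$ have the same size and their distance matrices agree modulo $\equiv_j$.
\end{enumerate}

\emph{Countable sets have solutions.} Any countable subset of $W$ lies in a countable set $(H'\times X_0)\cup Z_0$ of the following form: $H'=H*F(P')$ with $H\le G$ and $P'\subseteq P$; the set $X_0$ is $H$-invariant and contains the domains and ranges of the members of $P'$; and $Z_0$ consists of whole spaces $Y$. Choose $T$ as in Fact \ref{fact}, containing the distances of all these spaces. In the small version let $T\cap E_j$ be cofinal in $E_j$ for all $j$. We will map the set into $\UT$ so that the constraints hold. Truncating the distances at $D$ then gives a solution.

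Call two maps into $\UT$ \emph{$j$-close} if their values at each common argument lie in one $j$-ball. We first show:
\begin{quote}
$(*)$ If $f'$ embeds a countable space into $\UT$, then an embedding $f$ of a finite subspace which is $j$-close to $f'$ extends to an embedding of the whole space which is $j$-close to $f'$.
\end{quote}
It suffices to add one point $y$. Choose a positive $e\in T\cap E_j$ bounding all $d(fz,f'z)$, and extend $f$ in any way, say by $y\mapsto u$. Then $|d(u,fz)-d(f'y,fz)|\le e$ for all $z\in\dom f$. If $d(u,f'y)>e$, then $f'y$ is not in the range of $f$, and changing this one distance to $e$ leaves a finite $T$-space. Fact \ref{fact} provides a new $u$ with these distances. This proves $(*)$.

Embed the spaces $Y$ in $Z_0$ one after another. In the small version, if $Y$ agrees modulo some $\equiv_j$ with an earlier space, take the largest such $j$ and use $(*)$ to make the two embeddings $j$-close.

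Next we define embeddings $f_h:X_0\to\UT$ for $h\in H'$. The cosets $hH$ form a tree, with an edge $(h,p)$ from $hH$ to $hpH$ for each $h\in H'$ and $p\in P'$; see \cite{Se}. Enumerate the vertices so that every initial part spans a subtree. On each coset we choose one embedding and define the others by $f_{hg}=f_h\circ g$ for $g\in H$. The first choice is arbitrary. A later coset has the form $hqH$, where $f_h$ is already defined and $q$ or $q^{-1}$ is in $P'$. Constraint (b) asks that $f_{hq}$ extend the finite map $f_h\circ q$, and Fact \ref{fact} allows this.

In the small version we choose the extension with more care. The map $\pi_j$ sends our tree to the corresponding tree of $G_j*F(P_j)$. Suppose that the new vertex has the same image as an earlier one. Then the image of the earlier subtree contains both ends of the image of the new edge, and hence contains that edge. So an earlier edge gives $h',q'$ with $\pi_jh'=\pi_jh$ and $\pi_jq'=\pi_jq$, for which $f_{h'}$ and $f_{h'q'}$ are defined. For $x\in\dom q$ choose $x'\in\dom q'$ in the $j$-ball of $x$. Then
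\[
f_h(qx),\qquad f_{h'}(q'x')=f_{h'q'}(x'),\qquad f_{h'q'}(x)
\]
lie in one $j$-ball. Thus $f_h\circ q$ is $j$-close to $f_{h'q'}$.

If there is a largest such $j$, use $(*)$ to make $f_{hq}$ $j$-close to $f_{h'q'}$. If every $j$ occurs, then one of the finitely many earlier edges serves for all $j$, and we put $f_{hq}=f_{h'q'}$. If no $j$ occurs, take any extension. Since closeness is transitive, (c) holds between the new coset and the earlier ones. It holds within a coset because an element of $H\cap\ker\pi_j$ fixes every $j$-ball. So countable sets have solutions.

\emph{The metric.} The intervals $J(u,v)$ of Lemma \ref{lem:constraints} are $G'$-invariant. For the first version take $\Phi$ from Theorem \ref{thm:selector}. Put $d'(u,v)=0$ if $J(u,v)=\{0\}$, and $d'(u,v)=\Phi(\hat J(u,v))$ otherwise. This is a pseudometric by Lemma \ref{lem:constraints}.

For the small version take $\Phi$ from Lemma \ref{lem:continuous}. Write $u\sim_jv$ if $J(u,v)\subseteq E_j$, and choose $e_j\in E_{j-1}\setminus E_j$ for $j\ge1$. Put
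\[
d'(u,v)=\begin{cases}
\Phi(\hat J(u,v))&\text{if }u\not\sim_1v,\\
e_j&\text{if $j\ge1$ is largest with }u\sim_jv,\\
0&\text{if $u\sim_jv$ for all }j.
\end{cases}
\]
Triangles inside one class of $\sim_1$ are ultrametric. Triangles meeting three classes are metric because $\Phi$ is a selector. If $u\sim_ju'$ with $j\ge1$ and $u\not\sim_1v$, then $d'(u,v)\equiv_jd'(u',v)$. These two numbers therefore differ by less than $e_j$, and both exceed $e_j$. So $d'$ is a pseudometric. By (a) and (c), the relation $\sim_{j+1}$ has countably many classes, each fixed by $\ker\pi_{j+1}$. Each of them lies in a $j$-ball of $d'$, which gives smallness.

In both versions let $X'$ be the metric quotient of $(W,d')$ and let $\iota x$ be the class of $(1,x)$. Then (a) gives (1) and (3), and (b) gives (2) and equivariance.
\end{proof}

\begin{thm}\label{thm:general}
There is a universal metric space with distance set $R$. If (A) holds, there is a separable one.
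\end{thm}
\begin{proof}
Choose positive $\delta_n\le D_n$ in $R$ so that the sets $R\cap[\delta_n,D_n]$ increase to $R\setminus\{0\}$. Start with a one-point space and the trivial group. Apply Lemma \ref{lem:step} with $\delta_n,D_n$ to pass from $X_n$ to $X_{n+1}$. In the first version the maps $X_n\to X_{n+1}$ are isometric embeddings. The union of the groups acts on the union of the spaces, which is universal with distance set $R$ by (2) and (3).

Under (A) use the small version. Now $\delta_n\to0$. Consider two points of the direct limit, with distance $d_n$ in $X_n$. If $d_n\ge\delta_n$ for some $n$, the sequence is constant from then on. Otherwise it tends to $0$. So $\lim d_n$ is an invariant pseudometric with values in $R$; let $M$ be its metric quotient. Nonzero distances are eventually constant, so an isometry between finite subspaces of $M$ lifts to some $X_n$. It extends by (2). By (1) and (3), $M$ embeds every finite $R$-space.

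Finally, $X_n$ is a countable union of sets of diameter less than $\delta_n$, and by (1) their images in $M$ have diameter at most $\delta_n$. Letting $n$ grow shows that the image of each $X_k$ is separable. Hence so is $M$.
\end{proof}

Together with Fact \ref{fact} this proves Theorem \ref{A}, the case $R=\{0\}$ being trivial.

\section{Separable universal metric spaces}\label{sec:sep}

We now assume case (B) of Lemma \ref{lem:cases}. ``Class'' means class of $\equiv_E$. For a class $C$ write $C^-=\inf C$ and $C^+=\sup C\le\infty$. If $a\in C$ and $b\in C'$, then
\[
C^\dn\oplus C'^\dn=a\oplus b\oplus E=C^\dn\oplus b.
\]
This set is a union of classes, and we denote the highest of them by $C\oplus C'$. The classes thus form a well-ordered commutative monoid with neutral element $E$. If $C''\le C\oplus C'$, the displayed identities give:
\begin{align}
&\text{for all $a\in C$, $b\in C'$ there is $r\in C''$ with $r\le a+b$;}\label{eq:low}\\
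&\text{for all $r\in C''$, $b\in C'$ there is $a\in C$ with $r\le a+b$.}\label{eq:high}
\end{align}

A \emph{pattern} on a set is a symmetric function $\sigma$ from pairs to classes with $\sigma(x,x)=E$ and $\sigma(x,z)\le\sigma(x,y)\oplus\sigma(y,z)$. By (\ref{eq:low}) and (\ref{eq:high}),
\begin{equation}\label{eq:ends}
\begin{split}
\sigma^-(x,z)&\le\sigma^-(x,y)+\sigma^-(y,z),\\
\sigma^+(x,z)&\le\sigma^+(x,y)+\sigma^-(y,z).
\end{split}
\end{equation}
A real-valued pseudometric $d$ \emph{fits} $\sigma$ if $\sigma^-\le d\le\sigma^+$. Every $R$-space fits a unique pattern, and so does its completion, since the classes are at least $E^+$ apart.

By (\ref{eq:ends}), the \emph{truncation} $\min\{\sigma^+,\max\{\sigma^-,d\}\}$ of any pseudometric $d$ is a pseudometric fitting $\sigma$. Hence two pseudometrics which fit $\sigma$ on two overlapping sets, and agree on the intersection, have a common extension fitting $\sigma$: truncate their shortest path amalgam. We call this \emph{gluing}.

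\begin{defin}
Let $x\ne y$ be points of a metric space which fits a pattern $\sigma$. The pair $(x,y)$ is \emph{tight in} a subset $Y$ if $d(x,y)$ equals $\sigma^-(x,y)$ or $\sigma^+(x,y)$, or if $x$, $y$ and a third point of $Y$ form a degenerate triangle. For a compact subset $B$ put
\begin{align*}
l_B(x,y)&=\max\bigl(\{\sigma^-(x,y)\}\cup\{|d(x,b)-d(b,y)|\mid b\in B\}\bigr),\\
u_B(x,y)&=\min\bigl(\{\sigma^+(x,y)\}\cup\{d(x,b)+d(b,y)\mid b\in B\}\bigr).
\end{align*}
The pair is \emph{forced over} $B$ if $l_B(x,y)=u_B(x,y)$.
\end{defin}

Here a triangle is degenerate if one side is the sum of the other two. A pair with a point in $B$ is forced over $B$. If $x,y\notin B$, then $[l_B,u_B]$ is the set of numbers which can replace $d(x,y)$ so as to leave a pseudometric on $B\cup\{x,y\}$ fitting $\sigma$.

\begin{lem}\label{lem:forced}
Let $(x,y)$ be forced over $B$, with $x,y\notin B$.
\begin{enumerate}
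\item[(1)] If $b\in B$ and the triangle $x,y,b$ is degenerate, then $(x,b)$ is tight in $B\cup\{x\}$ and $(y,b)$ is tight in $B\cup\{y\}$.
\item[(2)] If $B\cup\{x\}$ and $B\cup\{y\}$ are $R$-spaces, then $d(x,y)\in R$.
\item[(3)] Let $F$ be finite. Suppose that every pair $(y,b)$ with $b\in B$ which is tight in $B\cup\{y\}$ is forced over $F$. Then $(x,y)$ is forced over $F$.
\end{enumerate}
\end{lem}
\begin{proof}
The number $d(x,y)$ equals one of the lower bounds and one of the upper bounds in the definition. In (1) we take one of these two to be a bound given by $b$. Up to exchanging $x$ and $y$ there are four cases. In each, the statement about $R$ is made under the hypothesis of (2).
\begin{itemize}
\item $\sigma^-(x,y)=\sigma^+(x,y)$. The class is a single element of $R$.
\item $\sigma^-(x,y)=d(x,z)+d(z,y)$ with $z\in B$. By (\ref{eq:ends}) both summands are the lower ends of their classes. By (\ref{eq:low}), $\sigma^-(x,y)\in R$.
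\item $\sigma^+(x,y)=d(x,z)-d(z,y)$ with $z\in B$. By (\ref{eq:ends}), $d(x,z)=\sigma^+(x,z)$ and $d(z,y)=\sigma^-(z,y)$. By (\ref{eq:high}), $\sigma^+(x,y)\in R$.
\item $d(x,z')-d(z',y)=d(x,z)+d(z,y)$ with $z,z'\in B$. Then $d(z,z')=d(z,y)+d(y,z')>0$ and $d(x,z')=d(x,z)+d(z,z')$. The 4-values condition for these two degenerate triangles gives $d(x,y)\in R$.
\end{itemize}
This proves (1) and (2). It also shows that $(x,y)$ is forced over a set $B_0\subseteq B$ of at most two points, with $(y,b)$ tight in $B\cup\{y\}$ for all $b\in B_0$.

For (3) we may assume $x,y\notin F$. Let $l_F(x,y)\le r\le u_F(x,y)$. Glue the space $F\cup\{x,y\}$, with $r$ in place of $d(x,y)$, to the unchanged space $F\cup B_0\cup\{x\}$. The pairs $(y,b)$ with $b\in B_0$ are forced over $F$, so they receive their original distances. Since $(x,y)$ is forced over $B_0$, it follows that $r=d(x,y)$.
\end{proof}

A bar denotes closure in the completion.

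\begin{defin}
A nonempty closed subset $A$ of a totally bounded $R$-space $X$ is \emph{strong}, written $A\sqsubseteq X$, if every finite $W\subseteq X\setminus A$ has a \emph{support} in $A$. This is a finite set $F\subseteq A$ such that each pair in $W\times\bar A$ which is tight in $W\cup\bar A$ is forced over $F$.
\end{defin}

Nonempty finite subsets are strong. A finite subset of $A$ which contains a support is a support.

\begin{lem}\label{lem:trans}
If $A\sqsubseteq X$ and $X\sqsubseteq X'$, then $A\sqsubseteq X'$.
\end{lem}
\begin{proof}
Let $W\subseteq X'\setminus A$ be finite. Choose a support $F_1\supseteq W\cap X$ of $W\setminus X$ in $X$, and a support $F\supseteq F_1\cap A$ of $F_1\setminus A$ in $A$. Let $(w,z)\in W\times\bar A$ be tight in $W\cup\bar A$. We may assume $z\notin F$, and then $z\notin F_1$. By the choice of $F$, every pair $(b,z)$ with $b\in F_1$ which is tight in $F_1\cup\bar A$ is forced over $F$.

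If $w\notin X$, then $(w,z)$ is forced over $F_1$, and hence over $F$ by Lemma \ref{lem:forced}(3). If $w\in X$, then $w\in F_1$ and it suffices to show that $(w,z)$ is tight in $F_1\cup\bar A$. This is clear unless its tightness comes from a degenerate triangle $w,w',z$ with $w'\in W\setminus X$. In that case $(w',z)$ is tight too, so it is forced over $F_1$, and Lemma \ref{lem:forced}(1) applies.
\end{proof}

Put $\theta_j=2^{-j^2}$ for $j\ge0$. For $c\ge1$ call a space \emph{$c$-thin} if it is totally bounded and its nonzero distances lie in $\bigcup_j[\theta_j/c,c\theta_j]$. A family of spaces is \emph{uniformly totally bounded} if for every $\eta>0$ its members have $\eta$-nets of bounded finite size.

\begin{thm}\label{thm:amalgam}
Let $(Y_p)_{p\in P}$, with $0<|P|\le2^{\aleph_0}$, be a uniformly totally bounded family of $c$-thin $R$-spaces. Suppose that they have a common strong subspace $B$ and are otherwise disjoint. Then their metrics extend to a metric on $X=\bigcup_pY_p$ for which $X$ is a $c'$-thin $R$-space and $Y_p\sqsubseteq X$ for all $p$. The constant $c'$ depends only on $c$ and $R$.
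\end{thm}
\begin{proof}
Let $V$ be the union of the compact spaces $\bar Y_p$, taken to be disjoint outside $\bar B$. We call them \emph{fibres}. A \emph{cross pair} is a pair of points which lie in no common fibre. Put $\epsilon=1/(48c^2)$ and $t_j=\theta_{j-1}/c$. Choose $j_0\ge1$, depending only on $c$ and $E$, such that
\begin{equation}\label{eq:scales}
100c\theta_j<\epsilon2^{-j}t_j\quad\text{and}\quad t_j\le E^+\qquad(j\ge j_0).
\end{equation}
All levels $j$ below are at least $j_0$. The first two steps adapt Gromov's embedding of a uniformly compact family into one compact space \cite{Gr}.

\medskip\noindent
\emph{Step 1: Cells.} A distance in a fibre is at most $c\theta_j$ or at least $t_j$. So $d\le c\theta_j$ is an equivalence relation on each fibre, with a number of parts bounded independently of $p$. Name a part meeting $\bar B$ by its intersection with $\bar B$, and number the other parts $1,2,\dots$. The \emph{$j$-label} of a point is the sequence of the names of its parts at levels $j_0,\dots,j$.

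Regard $P$ as a subset of $2^\omega$. Write $p\sim_jq$ if $p$ and $q$ have the same first $j$ digits and if for every level $i\le j$ the following holds. The two fibres have the same $i$-labels, and the distances between correspondingly labelled parts have the same integer part after division by $c\theta_i$. This equivalence relation has finitely many classes. If $p\sim_jq$, and $x,y\in\bar Y_p$ have the same $j$-labels as $x',y'\in\bar Y_q$ respectively, then
\begin{equation}\label{eq:labels}
|d(x,y)-d(x',y')|\le3c\theta_j.
\end{equation}
Put $u\in\bar Y_p$ and $v\in\bar Y_q$ into the same \emph{$j$-cell} if they have the same $j$-label and if either $p\sim_jq$ or this is the label of a point of $\bar B$. The $j$-cells form finite partitions of $V$ which refine one another. They separate points, because $\bar B$ is closed in each fibre and the relations $\sim_j$ separate $P$.

\medskip\noindent
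\emph{Step 2: A first amalgam.} Join any two points of a fibre by an \emph{edge} whose length is their distance. If $p\sim_jq$, join points of $\bar Y_p$ and $\bar Y_q$ with equal $j$-labels by a \emph{link} of level $j$ and length $3c\theta_j$. We claim that the path pseudometric extends the metric of each fibre.

View a path with both ends in $\bar Y_p$ as a sequence of edges, possibly of length $0$, each in a specified fibre, with the first and last in $\bar Y_p$. Consecutive edges are connected by a link or meet in a point of $\bar B$. If there are no links, the whole path lies in $\bar Y_p$.

Otherwise take a link of the largest level $j$, lying between edges $(u,v)$ in $\bar Y_q$ and $(v',w')$ in $\bar Y_{q'}$. If these are the only edges, then $q=q'=p$ and the link is longer than $d(v,v')$. If not, we may assume by symmetry that $(v',w')$ is not the last edge. Choose $w\in\bar Y_q$ with the $j$-label of $w'$, taking $w=w'$ if $w'\in\bar B$. By (\ref{eq:labels}), the edge $(u,w)$ is no longer than the two edges and the link together. The path can continue from $w$ as it did from $w'$, because all its links have level at most $j$. Induction on the number of links proves the claim.

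Give each edge the class it has in the pattern of its fibre, and give each link the class $E$. Let $\sigma(u,v)$ be the least sum of classes along a path from $u$ to $v$. This is a pattern on $V$. The same reduction of paths shows that it extends the patterns of the fibres, since the two distances in (\ref{eq:labels}) differ by less than $E^+$ and so belong to the closure of the same class. On each cell $\sigma=E$.

Let $d_0$ be the truncation of the path pseudometric. It fits $\sigma$ and extends the fibres, and $d_0\le3c\theta_j$ on each $j$-cell. Between different $j$-cells $d_0\ge t_j$, since a path joining them contains an edge or link of at least that length, and $t_j\le E^+$.

\medskip\noindent
\emph{Step 3: The range of each distance.} Let $\mathcal C$ be the set of pseudometrics on $V$ which fit $\sigma$, extend the fibres, and give each $j$-cell diameter at most $4c\theta_j$. It is convex and contains $d_0$. Its members are bounded by $2c$. Let $\rho$ and $\lambda$ be their pointwise supremum and infimum, and put $s=\rho-\lambda$. Then $\rho\ge d_0$ is a metric in $\mathcal C$, and
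\begin{equation}\label{eq:lambda}
\lambda(u,w)\le\lambda(u,v)+\rho(v,w).
\end{equation}

For a cross pair $(x,y)$ the numbers $l_{\bar B}$ and $u_{\bar B}$ depend only on $\sigma$ and the fibres. We claim:
\begin{equation}\label{eq:zero}
\text{a cross pair with $s(x,y)=0$ is forced over $\bar B$.}
\end{equation}
Let $x\in\bar Y_p$, $y\in\bar Y_q$ and $r\in[l_{\bar B},u_{\bar B}]$. Gluing twice gives a pseudometric on $\bar Y_p\cup\bar Y_q$ which fits $\sigma$, extends both fibres, and has value $r$ at $(x,y)$. Choose $j$ with $p\not\sim_jq$. For each class of $\sim_j$ in turn, glue on the union of its fibres with the metric $d_0$; the intersection is $\bar Y_p$, $\bar Y_q$ or $\bar B$. The resulting pseudometric $d^r$ on $V$ is bounded by $2c$ and obeys the bounds on cells at all levels from $j$ on. At the finitely many remaining levels $d_0$ has room to spare. So $(1-\kappa)d_0+\kappa d^r\in\mathcal C$ for some $\kappa>0$ independent of $r$. Hence $s(x,y)\ge\kappa(u_{\bar B}-l_{\bar B})$, which proves (\ref{eq:zero}).

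\medskip\noindent
\emph{Step 4: Strict triangle inequalities.} Put $m=\rho-\epsilon\rho^2s$. Then $\rho/2\le m\le\rho$, and $\lambda<m<\rho$ wherever $s>0$. Number the sides of a triangle $1,2,3$ in any order and let $\tau=\rho_1+\rho_2-\rho_3\ge0$. By (\ref{eq:lambda}), $s_1,s_2\le s_3+\tau$. Also $\rho_3^2\ge\rho_1^2+\rho_2^2+2\rho_1\rho_2-8c\tau$. Therefore
\begin{equation}\label{eq:slack}
\begin{split}
m_1+m_2-m_3&\ge\tau-\epsilon(\rho_1^2+\rho_2^2)\tau+\epsilon s_3(\rho_3^2-\rho_1^2-\rho_2^2)\\
&\ge(1-24\epsilon c^2)\tau+2\epsilon\rho_1\rho_2s_3\\
&\ge2\epsilon\rho_1\rho_2(\tau+s_3)\\
&\ge\epsilon\,(\min_i\rho_i)(\max_i\rho_i)(\max_is_i).
\end{split}
\end{equation}

\medskip\noindent
\emph{Step 5: Rounding.} A \emph{$j$-box} is a product of two different $j$-cells. On a $j$-box $\sigma$ is constant, and $\rho$ and $\lambda$ vary by at most $8c\theta_j$. Consequently $m$ varies by at most $11c\theta_j$. Call the box \emph{free} if $\rho s\ge2^{-j}$ throughout it. Each pair with $s>0$ lies in a free $j$-box for some $j$. The least such $j$ is the \emph{level} of the pair, and all pairs in that box have the same level.

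On each box obtained in this way let $d$ be a constant in $R$, strictly between $\sigma^-$ and $\sigma^+$ and within $12c\theta_j$ of all values of $m$ on the box. This is possible because $\sigma^-<m<\sigma^+$ there and each class is dense in an interval. Use the same constant on the transposed box. Where $s=0$ put $d=m=\rho$. By (\ref{eq:scales}) we have $\rho/4\le d\le2\rho$.

Consider three distinct points with $s>0$ on some side. Let $(u,v)$ be such a side of least level $j$, and let $w$ be the third point. Suppose that $w$ lies in the $j$-cell of $u$, the case of $v$ being symmetric. Then $d(w,v)=d(u,v)\ge t_j/4$ and $0<d(u,w)\le8c\theta_j$, so the three triangle inequalities are strict. If instead the points lie in three different $j$-cells, the last term of (\ref{eq:slack}) is at least $\epsilon t_j2^{-j}>36c\theta_j$. Since $|d-m|\le12c\theta_j$ on each side, the inequalities are again strict.

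So $d$ is a metric which fits $\sigma$ and extends the fibres. Pairs with $s>0$ have their distance in $R$ and are not tight in $V$. With (\ref{eq:zero}) we obtain:
\begin{quote}
$(\dagger)$ A cross pair which is tight in $V$, or whose distance is not in $R$, is forced over $\bar B$.
\end{quote}
The cells show that $(V,d)$ is totally bounded. Two points in one $j$-cell and in different $(j+1)$-cells have $\theta_j/c\le\rho\le4c\theta_j$. Points in different $j_0$-cells have $t_{j_0}\le\rho\le2c$. Hence $V$ is $c'$-thin with $c'$ as stated.

\medskip\noindent
\emph{Step 6: The subspace $X$.} Let $W\subseteq X\setminus B$ be finite. Let $F\subseteq B$ be a common support of the sets $W\cap Y_q$, each taken in its own space $Y_q$. By Lemma \ref{lem:forced}(3), a cross pair $(w,z)$ with $w\in W$ which is forced over $\bar B$ is forced over $F$. If also $z\in X$, then Lemma \ref{lem:forced}(2), applied to $F$, gives $d(w,z)\in R$. As $W$ was arbitrary, $(\dagger)$ shows that $X$ is an $R$-space.

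The set $Y_p=X\cap\bar Y_p$ is closed in $X$. Let $W\subseteq X\setminus Y_p$ be finite and choose $F$ as above. Let $(w,z)\in W\times\bar Y_p$ be tight in $W\cup\bar Y_p$, where $w\in Y_q$. If $z\notin\bar B$, this is a cross pair, and it is forced over $F$ by $(\dagger)$ and the preceding paragraph.

If $z\in\bar B$, it suffices to show that the pair is tight in $(W\cap Y_q)\cup\bar B$. This is clear unless its tightness comes from a degenerate triangle $w,v,z$ in which $(w,v)$ is a cross pair. Then $(w,v)$ is forced over $\bar B$ by $(\dagger)$, and $(w,z)$ is tight in $\bar B\cup\{w\}$ by Lemma \ref{lem:forced}(1). So $F$ is a support of $W$ in $Y_p$.
\end{proof}

\begin{thm}\label{thm:dense}
If (B) holds, there is a separable universal metric space with distance set $R$.
\end{thm}
\begin{proof}
We construct $R$-spaces $X_1\sqsubseteq X_2\sqsubseteq\cdots$, each $c$-thin for some $c$, and sets $P_n$ of at most $2^{\aleph_0}$ isometries between strong subspaces of $X_n$. The set $P_n$ will contain all isometries between nonempty finite subspaces. Let $X_1$ be a point.

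For $p\in P_n$ take a copy $X^p$ of $X_n$ and identify the copy of each $x\in\dom p$ with $px\in X_n$. Theorem \ref{thm:amalgam}, applied to these two spaces, gives a space $Y_p=X_n\cup X^p$ in which both are strong. In the same way amalgamate $X_n$, over one point, with each $R$-space having at most $n$ points and nonzero distances in $[1/n,n]$, taking one space of each isometry type.

All the spaces obtained are $c'$-thin for a single $c'$. They are uniformly totally bounded, and there are at most $2^{\aleph_0}$ of them. Amalgamate them over $X_n$ by Theorem \ref{thm:amalgam} to get $X_{n+1}$. By Lemma \ref{lem:trans}, $X_n$ and all $X^p$ are strong in $X_{n+1}$. Each $p\in P_n$ extends to an isometry $p^+$ of $X_n$ onto $X^p$. Let $P_{n+1}$ consist of the maps $(p^+)^{-1}$ and the isometries between nonempty finite subspaces of $X_{n+1}$.

The union $M$ of the $X_n$ is a separable $R$-space which embeds every finite $R$-space. Given $p_n\in P_n$, put $p_{k+1}=(p_k^+)^{-1}$ for $k\ge n$. Then
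\[
p_n\subseteq p_{n+1}^{-1}\subseteq p_{n+2}\subseteq p_{n+3}^{-1}\subseteq\cdots,
\]
and both the domains and the ranges of these maps exhaust $M$. So $M$ is homogeneous.
\end{proof}

From here on $R$ is again an arbitrary set with $0\in R\subseteq[0,\infty)$.

\begin{thm}\label{thm:separable}
The set $R$ is the distance set of a separable universal metric space if and only if it satisfies the 4-values condition and is countable or has $0$ as a limit.
\end{thm}
\begin{proof}
The 4-values condition is necessary by Fact \ref{fact}. If $0$ is not a limit of $R$, then separable $R$-spaces are countable, and so are their distance sets. Conversely, for countable $R$ apply Fact \ref{fact}. If $0$ is a limit, apply Lemma \ref{lem:cases} and then Theorem \ref{thm:general} or Theorem \ref{thm:dense}.
\end{proof}

\section{Closed distance sets}

Let $0$ be a limit of $R$ and let $a\notin R$ be in the closure of $R$. The following space is a variant of those used in \cite[Section 4]{Sa} and \cite[Section 4]{CMM}. Choose $e_n\in R$ strictly decreasing to $0$ with $e_0\le a/2$, and $a_n\in R$ with $|a_n-a|\le e_n/2$. Let $Z=2^\omega\times\{0,1\}$. For $\alpha\ne\beta$ which first differ at $n$, put
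\[
d((\alpha,i),(\beta,i))=e_n,\qquad d((\alpha,0),(\beta,1))=a_n.
\]
Put $d((\alpha,0),(\alpha,1))=a$. Each half of $Z$ is ultrametric. If two points of one half are at distance $e_n$, then their distances to a point of the other half exceed $e_n$ and differ by at most $e_n$. So $Z$ is a separable metric space.

If $A\subseteq2^\omega$ is dense and has dense complement, then
\[
Z_A=(A\times\{0\})\cup((2^\omega\setminus A)\times\{1\})
\]
is a separable $R$-space which is dense in $Z$.

\begin{thm}\label{thm:complete}
The set $R$ is the distance set of a complete universal metric space if and only if it satisfies the 4-values condition and is closed or does not have $0$ as a limit.
\end{thm}
\begin{proof}
Let $M$ be complete and universal with distance set $R$. The 4-values condition holds by Fact \ref{fact}. Suppose that $0$ is a limit of $R$ and that $R$ is not closed. By Fact \ref{fact}, $M$ embeds a countable dense subset of some $Z_A$. By completeness it embeds $Z$, contradicting $a\notin R$.

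Conversely, if $0$ is not a limit of $R$, every $R$-space is complete and Theorem \ref{A} applies. If $0$ is a limit and $R$ is closed, take the Urysohn space of \cite{Sa}.
\end{proof}

\begin{thm}\label{thm:sharp}
If $R$ has $0$ as a limit and is not closed, then no separable $R$-space embeds all separable $R$-spaces.
\end{thm}
\begin{proof}
Suppose that a separable $R$-space $M$ embeds every $Z_A$. Each embedding extends to an embedding of $Z$ into the completion of $M$. There are at most $2^{\aleph_0}$ such maps, and there are $2^{2^{\aleph_0}}$ sets $A$. So two different sets $A,A'$ give the same map. For $\alpha$ in their symmetric difference, the images of $(\alpha,0)$ and $(\alpha,1)$ both lie in $M$. Their distance is $a\notin R$, a contradiction.
\end{proof}

\section{Examples}

\begin{example}
Let $H\subseteq(0,\infty)$ be dense and linearly independent over $\mathbb Q$, and let $R=H\cup\{0\}$. When two triangles are amalgamated along a side, the possible new distances form an interval of positive length, unless one of the other four sides is the sum of the remaining three. Independence excludes this, so $R$ satisfies the 4-values condition. By Theorem \ref{B} it is the distance set of a separable universal space. Yet $R\cap[0,a+b]$ has no maximum for any $a,b\in H$. There are $2^{2^{\aleph_0}}$ such sets, so some of them are not analytic and are not the distance set of any complete separable space.
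\end{example}

\begin{example}
Let $H$ be as before, with $H\cap[1,\infty)$ uncountable, and let $R=\{0\}\cup(H\cap[1,\infty))$. The interval of possible new distances has upper end at least $2$, so the 4-values condition holds again. By Theorems \ref{B} and \ref{C} there is a complete universal space with distance set $R$, although $R$ is not closed, and there is no separable one.
\end{example}

\begin{thebibliography}{99}

\bibitem{CMM} R. Camerlo, A. Marcone, L. Motto Ros, \emph{Polish metric spaces with fixed distance set}, Ann. Pure Appl. Logic 171 (2020), 102832.

\bibitem{Cl} J. D. Clemens, \emph{The set of distances in a Polish metric space}, arXiv:2509.01027.

\bibitem{Co} G. Conant, \emph{Distance structures for generalized metric spaces}, Ann. Pure Appl. Logic 168 (2017), 622--650.

\bibitem{DP} V. Dalmau, J. Pearson, \emph{Closure functions and width 1 problems}, in: Principles and Practice of Constraint Programming (CP'99), Springer, 1999, 159--173.

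\bibitem{DLPS} C. Delhomm\'e, C. Laflamme, M. Pouzet, N. Sauer, \emph{Divisibility of countable metric spaces}, European J. Combin. 28 (2007), 1746--1769.

\bibitem{Gr} M. Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. IH\'ES 53 (1981), 53--78.

\bibitem{HKNS} J. Hubi\v{c}ka, M. Kone\v{c}n\'y, J. Ne\v{s}et\v{r}il, N. Sauer, \emph{Ramsey expansions of $S$-metric spaces}, arXiv:2610.26167.

\bibitem{HN} J. Hubi\v{c}ka, J. Ne\v{s}et\v{r}il, \emph{All those Ramsey classes (Ramsey classes with closures and forbidden homomorphisms)}, arXiv:1606.07979.

\bibitem{Sa} N. W. Sauer, \emph{Distance sets of universal and Urysohn metric spaces}, arXiv:1107.4794. Published as \emph{Distance sets of Urysohn metric spaces}, Canad. J. Math. 65 (2013), 222--240. Section numbers refer to the arXiv version.

\bibitem{Sa2} N. W. Sauer, \emph{Oscillation of Urysohn type spaces}, arXiv:1203.6024.

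\bibitem{Se} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{Ur} P. Urysohn, \emph{Sur un espace m\'etrique universel}, Bull. Sci. Math. 51 (1927), 43--64, 74--90.

\end{thebibliography}

\end{document}
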